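# A short proof of the phase transition for step-reinforced random walks on cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Qin proved that the step-reinforced simple random walk on an odd cycle of length $L$ mixes without cutoff in time of order $L^2$, $L^2/\log L$ or $L^{1/\alpha}$, according as the reinforcement parameter $\alpha$ is below, at or above $1/2$. We give a short, self-contained proof. One induction, based on the triangle inequality in the plane, handles every $\alpha\in[0,1)$ at once. The proof also gives explicit bounds at every time and the order of the uniform mixing time.

## 1. Introduction

Fix $\alpha\in[0,1)$. Let $X_1$ be a uniform random sign. Given $X_1,\dots,X_n$, the step $X_{n+1}$ is, with probability $\alpha$, a copy of a uniformly chosen earlier step. Otherwise it is a fresh uniform sign. The sum $Z_n=X_1+\dots+X_n$ is the elephant random walk [7]. For odd $L\ge3$, the step-reinforced simple random walk on the cycle $\mathbb Z_L$ is $S_n=Z_n \bmod L$.

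Let $U$ be the uniform law on $\mathbb Z_L$, and put

$$
d(n)=\|\mathbb P(S_n\in\cdot)-U\|_{\rm TV},\qquad d_\infty(n)=\max_x|L\,\mathbb P(S_n=x)-1|.
$$

Since $d(n)$ need not be monotone, the mixing time is defined by

$$
t_{\rm mix}(\varepsilon)=\inf\{n\ge1:\ d(m)\le\varepsilon\text{ for all }m\ge n\}.
$$

*Cutoff* means that $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$ as $L\to\infty$, for every $\varepsilon\in(0,1)$. For $s>1$ set

$$
\tau(s)=\begin{cases}s^2,&\alpha<1/2,\\ s^2/\log s,&\alpha=1/2,\\ s^{1/\alpha},&\alpha>1/2.\end{cases}
$$

We reprove in full the phase transition theorem of Peres and Qin [5, Theorem 1.4]. Their results on other groups are not treated here.

**Theorem 1 (Peres–Qin).** *For every $\alpha\in[0,1)$ and $\varepsilon\in(0,1)$ there are constants $c,C>0$, depending only on $\alpha$ and $\varepsilon$, such that for all large odd $L$,*

$$
c\,\tau(L)\le t_{\rm mix}(\varepsilon)\le C\,\tau(L).
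$$

*For every fixed $\alpha\in[0,1)$, there is no cutoff as $L\to\infty$ through odd integers.*

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [5]. It represents the walk by percolation on a random recursive tree.

- For $\alpha<1/2$, the upper bound uses concentration of the number of isolated vertices.
- For $\alpha\ge1/2$, it also uses moment estimates and negative correlation for cluster sizes, Chernoff bounds and Fourier analysis. The case $\alpha=1/2$ needs a further sum over scales.
- Absence of cutoff uses the three limit theorems for $Z_n$ and the exponential moments of the superdiffusive limit [1].

There is related work on the mass function of $Z_n$. Guérin, Laulin, Raschel and Simon [2] proved that, given the first step, it is unimodal, and that it is log-concave when $\alpha\le(\sqrt5-1)/2$. Qin [6] used log-concavity to bound its maximum by $O((n\log n)^{-1/2})$ at $\alpha=1/2$. Qin [6] and Trinas and Valle [8] obtained the bound $O(n^{-\alpha})$ from the recursion (2) below. Local limit theorems are proved in [8] for $\alpha>1/2$, and by Murahara and Tokumitsu [3] for $\alpha\le1/2$.

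The variation of a unimodal mass function is twice its maximum. These results could therefore be assembled, regime by regime, into another proof of the order of the bound on $D_n$ in Proposition 4. The proof below needs neither unimodality, log-concavity nor a limit theorem.

### What is new

Let $\sigma_n=(\mathbb E Z_n^2)^{1/2}$. We deduce Theorem 1 from the following estimate, in which no case distinction appears.

**Theorem 2.** *Let $A=384/(1-\alpha)^2$. For every $\alpha\in[0,1)$, every odd $L\ge3$ and every $n\ge1$,*

$$
1-\sqrt{\frac{6\sigma_n}{L}}\ \le\ d(n)\ \le\ \frac{AL}{AL+\sigma_n},
\qquad\text{and}\qquad d_\infty(n)\le\frac{AL}{\sigma_n}.
$$

The simplification has two sources.

1. Inequality (5) below shows that a ratio of two simple functionals of the law of $Z_n$ satisfies, as an inequality, the same recursion as $\sigma_n^2$. This replaces all the tree and Fourier estimates.
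2. The upper bound on $d(n)$ stays away from $1$ even when $\sigma_n$ is a small constant multiple of $L$. This rules out cutoff with no information about limit laws.

No result from the literature is used without proof.

## 2. The walk on the integers

Let $K_n=(Z_n+n)/2$ be the number of $+1$ steps among the first $n$. Given these steps, $X_{n+1}=1$ with probability $(1-\alpha)/2+\alpha K_n/n$. Thus $X_{n+1}$ has conditional mean $\alpha Z_n/n$. Squaring $Z_{n+1}=Z_n+X_{n+1}$ gives, as in [7],

$$
\sigma_1^2=1,\qquad \sigma_{n+1}^2=\Big(1+\frac{2\alpha}{n}\Big)\sigma_n^2+1. \tag{1}
$$

So $\sigma_n$ increases from $1$ to infinity. Also $\sigma_n\le n$, since $|Z_n|\le n$.

For $k\in\mathbb Z$ let $p_n(k)=\mathbb P(K_n=k)$, which vanishes unless $0\le k\le n$. Define

$$
D_n=\sum_{k\in\mathbb Z}|p_n(k)-p_n(k-1)|,\qquad
R_n=\Big(\sum_{k\in\mathbb Z}\sqrt{p_n(k)}\Big)^2 .
$$

Clearly $0<D_n\le2$ and $R_n\ge1$. For the uniform law on $\ell$ consecutive integers, these two quantities would equal $2/\ell$ and $\ell$. This suggests comparing $R_n/D_n$ with the variance.

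Throughout, $\delta=(1-\alpha)/4$.

**Lemma 3.** *If $n\ge1/\delta$, then*

$$
\frac{R_{n+1}}{D_{n+1}}\ \ge\ \Big(1+\frac{2\alpha}{n}\Big)\frac{R_n}{D_n}+\delta^2 .
$$

*Proof.* Conditioning on $K_n$ gives, for all $k\in\mathbb Z$,

$$
p_{n+1}(k)=a_k\,p_n(k)+b_k\,p_n(k-1), \tag{2}
$$

where

$$
a_k=\frac{1+\alpha}{2}-\frac{\alpha k}{n},\qquad b_k=\frac{1-\alpha}{2}+\frac{\alpha(k-1)}{n}.
$$

Put $\lambda=1-\alpha/n$. We use three properties of these coefficients:

$$
a_k+b_{k+1}=1,\qquad a_k+b_k=\lambda,\qquad a_k,b_k\ge\delta\ \text{ for }0\le k\le n+1. \tag{3}
$$

The last holds because the smallest values in this range are $a_{n+1}=b_0=2\delta-\alpha/n\ge\delta$.

*Step 1: $D_n$ contracts.* Let $g(k)=p_n(k)-p_n(k-1)$, which vanishes unless $0\le k\le n+1$. By (2) and the middle identity in (3),

$$
p_{n+1}(k)=\lambda p_n(k-1)+a_k\,g(k),\qquad
p_{n+1}(k-1)=\lambda p_n(k-1)-b_{k-1}\,g(k-1).
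$$

Subtracting gives a recursion that also appears in [8]:

$$
p_{n+1}(k)-p_{n+1}(k-1)=a_k\,g(k)+b_{k-1}\,g(k-1).
$$

Take absolute values and sum over $k$. Since $a_k,b_k>0$ wherever $g(k)\ne0$,

$$
D_{n+1}\le\sum_k(a_k+b_k)|g(k)|=\lambda D_n. \tag{4}
$$

*Step 2: $R_n$ grows.* Let $u_k=\sqrt{p_n(k)}$ and $V=\sum_{k=0}^{n+1}|u_k-u_{k-1}|$. The sequence $u$ starts and ends at $u_{-1}=u_{n+1}=0$, so $V\ge2\max_k u_k$. Therefore

$$
D_n=\sum_k(u_k+u_{k-1})\,|u_k-u_{k-1}|\le V^2 .
$$

For $0\le k\le n+1$, consider the vector

$$
v_k=\Big(a_ku_k+b_ku_{k-1},\ \ \sqrt{a_kb_k}\,|u_k-u_{k-1}|\Big)\in\mathbb R^2 .
$$

In its squared Euclidean length the cross terms cancel, leaving

$$
\|v_k\|^2=(a_k+b_k)(a_ku_k^2+b_ku_{k-1}^2)=\lambda\,p_{n+1}(k).
$$

By (3), the first coordinates of the $v_k$ add up to $\sum_k(a_k+b_{k+1})u_k=\sqrt{R_n}$, and the second coordinates add up to at least $\delta V$. The triangle inequality now gives

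$$
\lambda R_{n+1}=\Big(\sum_k\|v_k\|\Big)^2\ \ge\ \Big\|\sum_kv_k\Big\|^2\ \ge\ R_n+\delta^2V^2\ \ge\ R_n+\delta^2D_n. \tag{5}
$$

Together, (4) and (5) yield $R_{n+1}/D_{n+1}\ge\lambda^{-2}(R_n/D_n+\delta^2)$. Since $\lambda^{-2}\ge1+2\alpha/n\ge1$, the lemma follows. ∎

**Proposition 4.** *For all $n\ge1$, we have $R_n\le6\sigma_n$ and $D_n\le A/\sigma_n$.*

*Proof.* For the first bound we follow Hardy's classical proof of Carlson's inequality. Let $w(x)=\sigma_n^2+(2x-n)^2$, so that $\sum_kp_n(k)w(k)=2\sigma_n^2$. The function $1/w$ first increases and then decreases, so its sum over $\mathbb Z$ is at most its maximum plus its integral. By Cauchy–Schwarz,

$$
R_n\le\Big(\sum_kp_n(k)w(k)\Big)\Big(\sum_k\frac1{w(k)}\Big)
\le2\sigma_n^2\Big(\frac1{\sigma_n^2}+\frac{\pi}{2\sigma_n}\Big)=2+\pi\sigma_n\le6\sigma_n .
$$

Next we claim that for all $n\ge1$,

$$
\frac{R_n}{D_n}\ge\frac{\delta^2\sigma_n^2}{4}. \tag{6}
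$$

If $n\le1+1/\delta$, then $\delta\sigma_n\le\delta n\le5/4$. The right side of (6) is then at most $25/64$, while the left side is at least $1/2$. If $n\ge1/\delta$ and (6) holds at $n$, then Lemma 3 and (1) give

$$
\frac{R_{n+1}}{D_{n+1}}\ge\Big(1+\frac{2\alpha}n\Big)\frac{\delta^2\sigma_n^2}{4}+\delta^2\ge\frac{\delta^2\sigma_{n+1}^2}{4}.
$$

This proves (6) by induction. Hence

$$
D_n\le\frac{4R_n}{\delta^2\sigma_n^2}\le\frac{24}{\delta^2\sigma_n}=\frac{A}{\sigma_n}. \qquad ∎
$$

## 3. Wrapping around the cycle: proof of Theorem 2

Let $\nu(r)=\sum_{k\equiv r\ (\mathrm{mod}\ L)}p_n(k)$ be the law of $K_n$ modulo $L$. Since $L$ is odd, the map $r\mapsto2r-n$ is a bijection of $\mathbb Z_L$. It carries $\nu$ to the law of $S_n$, so we may compute $d(n)$ and $d_\infty(n)$ from $\nu$.

Any two values of $\nu$ differ by at most

$$
\sum_{r\in\mathbb Z_L}|\nu(r)-\nu(r-1)|\le D_n,
$$

and the average value of $\nu$ is $1/L$. Hence

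$$
d_\infty(n)\le LD_n\le\eta,\qquad\text{where }\eta=AL/\sigma_n .
$$

In particular $1/L\ge\nu(r)/(1+\eta)$ for every $r$, and so

$$
\frac{\nu(r)}{1+\eta}\ \le\ \min\Big\{\nu(r),\frac1L\Big\}\ \le\ \sqrt{\frac{\nu(r)}L}\ \le\ \frac1{\sqrt L}\sum_{k\equiv r\ (\mathrm{mod}\ L)}\sqrt{p_n(k)} .
$$

Sum over $r$ and use the identity $\sum_r\min\{\nu(r),1/L\}=1-d(n)$. This gives

$$
\frac1{1+\eta}\ \le\ 1-d(n)\ \le\ \sqrt{\frac{R_n}{L}}\ \le\ \sqrt{\frac{6\sigma_n}{L}},
$$

which rearranges to the stated bounds on $d(n)$. ∎

## 4. Proof of Theorem 1

Let $T(s)=\min\{n\ge1:\sigma_n\ge s\}$. By Theorem 2, the inequality $d(n)\le\varepsilon$ forces $\sigma_n\ge(1-\varepsilon)^2L/6$, and it holds whenever $\sigma_n\ge A(1-\varepsilon)L/\varepsilon$. The latter condition persists at all later times because $\sigma_n$ is increasing. Therefore

$$
T\Big(\frac{(1-\varepsilon)^2}{6}\,L\Big)\ \le\ t_{\rm mix}(\varepsilon)\ \le\ T\Big(\frac{A(1-\varepsilon)}{\varepsilon}\,L\Big). \tag{7}
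$$

The three regimes appear only when we evaluate $T$. Write $\asymp$ for equality up to positive factors bounded above and below in terms of $\alpha$ alone. Iterating (1) and using $\log(1+2\alpha/j)=2\alpha\log(1+1/j)+O(j^{-2})$, we get, for $n\ge2$,

$$
\sigma_n^2=\sum_{m=1}^n\ \prod_{j=m}^{n-1}\Big(1+\frac{2\alpha}j\Big)
\asymp\sum_{m=1}^n\Big(\frac nm\Big)^{2\alpha}
\asymp\begin{cases}n,&\alpha<1/2,\\ n\log n,&\alpha=1/2,\\ n^{2\alpha},&\alpha>1/2.\end{cases}
$$

Inverting gives $T(s)\asymp\tau(s)$ for large $s$.

Let $\gamma=2$ if $\alpha\le1/2$, and $\gamma=1/\alpha$ otherwise. For each fixed $x>0$ we have $\tau(xL)/\tau(L)\to x^\gamma$ as $L\to\infty$. By (7), there are thus constants $c_\alpha,C_\alpha>0$, independent of $\varepsilon$, such that for each $\varepsilon\in(0,1)$ and all odd $L\ge L_0(\alpha,\varepsilon)$,

$$
c_\alpha(1-\varepsilon)^{2\gamma}\,\tau(L)\ \le\ t_{\rm mix}(\varepsilon)\ \le\ C_\alpha\Big(\frac{1-\varepsilon}{\varepsilon}\Big)^{\gamma}\tau(L). \tag{8}
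$$

These are the bounds of Theorem 1.

Finally, apply the lower bound in (8) at $\varepsilon$ and the upper bound at $1-\varepsilon$:

$$
\liminf_{L\to\infty}\frac{t_{\rm mix}(\varepsilon)}{t_{\rm mix}(1-\varepsilon)}\ \ge\ \frac{c_\alpha}{C_\alpha}\Big(\frac{(1-\varepsilon)^3}{\varepsilon}\Big)^{\gamma}.
$$

The right side tends to infinity as $\varepsilon\to0$. In particular it exceeds $1$ for small $\varepsilon$, so there is no cutoff. ∎

## 5. Remarks

**Uniform mixing.** Define $t_\infty(\varepsilon)$ like $t_{\rm mix}(\varepsilon)$, with $d_\infty$ in place of $d$. Since $d\le d_\infty$, Theorem 2 gives $t_{\rm mix}(\varepsilon)\le t_\infty(\varepsilon)\le T(AL/\varepsilon)$. So the uniform mixing time also has order $\tau(L)$.

**The critical window.** The bounds (7) hold for every odd $L\ge3$, and $A$ stays bounded while $\alpha$ stays away from $1$. They therefore also apply when $\alpha$ depends on $L$ and tends to $1/2$.

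**The functional $R_n$.** The quantity $\log R_n$ is the Rényi entropy of order $1/2$ of $Z_n$. Comparing the growth of an entropy with a moment bound is an idea that goes back to Nash [4].
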